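\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem*}{Problem (P)}
\newtheorem*{replacement*}{Replacement Principle (RP)}
\newtheorem*{concave*}{Concave Contacts (CC)}
\newtheorem*{bone*}{(B1)}
\newtheorem*{btwo*}{(B2)}
\newtheorem*{oone*}{(O1)}
\newtheorem*{otwo*}{(O2)}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{On ropes that do not fill the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What does a longest rope on the unit sphere look like when its thickness does not allow it to cover the sphere? For every such thickness we show that its curvature lies almost everywhere in an explicit finite set, and that circular arcs make up a dense part of it. If the rope is thin, however, the curvature jumps infinitely often: the sphere-filling ropes of Gerlach and von der Mosel are the only thin longest ropes that are piecewise smooth. For at least half of the small thickness values, a longest rope is bent as sharply as its thickness permits at almost every point.
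\end{abstract}

\section{The problem}

A curve on the unit sphere can always be lengthened by rippling it. On a rope, ripples take up room, and so one expects a longest rope to be a simple object, perhaps a spiral made of a few circular arcs. For thin ropes this expectation turns out to be wrong, except along one sequence of thickness values.

The \emph{thickness} of a closed curve is the infimum of the Euclidean radii of the circles through three of its points \cite{GM}. Gerlach and von der Mosel \cite{GvdM1,GvdM2} posed the following question.

\begin{problem*}
Given $\Theta\in(0,1)$, maximize length among all closed curves $\gamma\subset\Sp$ of thickness at least $\Theta$.
\end{problem*}

We call the admissible curves \emph{ropes}, and write
\[
\Theta=\sin\vt,\qquad r=2\vt,\qquad \pi=nr+\delta\quad(n\in\mathbb N,\ 0\le\delta<r).
\]
From now on distances and radii are measured on the sphere, and $\kappa$ is geodesic curvature. Thus $r$ is the width of the rope, $n$ layers fit between two poles, and $\delta$ is the room left over. The \emph{tube} of a rope is its open $\vt$-neighbourhood. It has area $2\Theta L$, where $L$ is the length \cite{Ho,GvdM1}, so a longest rope is one that leaves the least area uncovered.

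\begin{theorem}[Existence and sphere-filling solutions \cite{GvdM1,GvdM2}]
Problem {\rm (P)} always has a solution. If $\delta=0$, every solution is one of finitely many explicit curves made of semicircles, up to congruence, and its tube has area $4\pi$. If $\delta>0$, no tube has area $4\pi$.
\end{theorem}

The paper \cite{GvdM1} ends by asking for the shapes of the solutions when $\delta>0$. A candidate for $n=1$ is given in \cite{GvdM2}. We give a qualitative answer in two parts. Theorem \ref{thm:shape} determines the possible curvatures for every thickness. Theorem \ref{thm:infinite} shows that for small $\vt$ no solution is piecewise $C^2$.

For comparison, the explicitly known shortest links of given thickness are piecewise analytic, and Cantarella, Fu, Kusner and Sullivan \cite{CFKS} raise the possibility that others are not even piecewise $C^2$. Infinitely many switches are familiar in optimal control under the name of chattering \cite{ZB}. In another packing problem, that of Reinhardt, Hales and Vajjha \cite{HV} showed that the optimum does not chatter.

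We shall use four known facts. A pair of distinct points of $\gamma$ is \emph{doubly critical} if the chord between them is orthogonal to $\gamma$ at both ends.
\begin{itemize}
\item[(F1)] A simple closed spherical curve is a rope if and only if it is $C^{1,1}$, has $|\kappa|\le\cot\vt$ almost everywhere, and has no doubly critical pair at distance less than $r$ \cite[Lemma 1]{CKS}, \cite[Section 2]{CFKS}.
\item[(F2)] Two points of a rope at distance less than $r$ are joined by a subarc shorter than $\pi\Theta$ \cite[Lemma 3.1]{DDS}.
\item[(F3)] A rope avoids every open ball of radius $\vt$ tangent to it. These are the \emph{forbidden balls} of \cite{GvdM1}.
\item[(F4)] If a rope touches a circle of radius $\vt$ at two points which are not diametrically opposite, it contains the shorter arc between them \cite{GvdM1}.
\end{itemize}
The curvature bound gives $\langle\gamma'(0),\gamma(s)-\gamma(0)\rangle\ge\Theta\sin(s/\Theta)$ for arclength $s\le\pi\Theta$. Hence a subarc joining a doubly critical pair has length at least $\pi\Theta$, with equality only for a semicircle of radius $\vt$.

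A doubly critical pair at distance exactly $r$ is a \emph{contact}. We also use this word for the segment between the two points, which is a diameter of a forbidden ball. A contact is \emph{regular} unless its points are the ends of a semicircle of radius $\vt$ in $\gamma$. By (F2) and the preceding remark,
\begin{equation}\label{regular}
\text{near a regular contact the two strands stay at distance at least $r$.}
\end{equation}
A solution is not a circle of radius $\vt$, since the equator is longer. By (F4) it therefore has only finitely many contacts that are not regular.

\section{Finitely many curvatures}

From here on $\delta>0$, and $\gamma$ is a solution of (P).

A point $p\in\gamma$ has at most one contact on either side. Following contacts in both directions we obtain the \emph{chain} of $p$, a sequence $p_1,\dots,p_m$ with spacing $r$ on the great circle normal to $\gamma$ at $p$. It cannot go all the way round. Otherwise $\gamma$ would cross this great circle exactly $2\pi/r$ times, and since the number of crossings is even we would have $\delta=0$. Limits of contacts are contacts, so $m$ is an upper semicontinuous function of $p$.

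\begin{theorem}[Shape of solutions]\label{thm:shape}
Let $\delta>0$ and let $\gamma$ solve {\rm (P)}.
\begin{itemize}
\item[\rm(i)] Almost every point of $\gamma$ is of one of two kinds. Either it has no contact and $|\kappa|=\cot\vt$ there, or its chain has $n\ge2$ points, whose osculating circles have a common centre and radii $\vt,3\vt,\dots,(2n-1)\vt$.
\item[\rm(ii)] The union of the open circular subarcs of $\gamma$ is dense in $\gamma$. It contains all but countably many of the points without contacts.
\item[\rm(iii)] If $2\sin\delta>\sin r$, in particular if $\delta\ge\vt$, then $\gamma$ is a union of circular arcs of radius $\vt$ and a closed set of length zero.
\end{itemize}
\end{theorem}

The condition $\delta\ge\vt$ says that the fractional part of $\pi/2\vt$ is at least $1/2$. The proof rests on moving several neighbouring layers at once.

\begin{replacement*}
Let $p_1,\dots,p_m$ be a chain with $m\le n$ and only regular contacts, and let $q_1,\dots,q_m$ be a nearby chain. Fix $1\le i\le m$. Join the midpoints of the last $i$ points of the two chains by a sufficiently short $C^{1,1}$ curve $\sigma$, orthogonal to both chains, with $|\kappa|\le\cot i\vt$. Replace the last $i$ of the subarcs $p_jq_j$ by the parallel curves of $\sigma$ at the signed distances $(2j-1-i)\vt$, $1\le j\le i$. The new arcs have total length
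\[
\frac{\sin i\vt}{\sin\vt}\,L(\sigma).
\]
The new curve is a rope if $i=m$. For $i<m$ it is a rope provided that every normal of the first new arc meets the strand through $p_{m-i}$ at distance at least $r$.
\end{replacement*}

Indeed, the parallel curve at distance $x$ has length $\int(\cos x+\kappa\sin x)\,ds$, and summation gives the formula. The centres of curvature of $\sigma$ are at least $i\vt$ away from $\sigma$, so the new arcs have $|\kappa|\le\cot\vt$.

Suppose that for arbitrarily short $\sigma$ the new curve has a doubly critical pair at distance less than $r$. One point of the pair lies on a new arc, and the pairs accumulate at a contact of $\gamma$, hence at two consecutive points of the chain. But a normal of a new arc crosses the neighbouring strand only once near the chain. It does so at distance exactly $r$ if that strand was replaced too, and at distance at least $r$ otherwise. So (F1) applies.

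\medskip
\noindent{\bf Proof of Theorem \ref{thm:shape}.}
\emph{Concentric layers.} For almost every $p$, the unit tangent is differentiable at all points of its chain, and all contacts of the chain are regular. This is because each point of a chain is obtained from any other by one of finitely many Lipschitz maps. After discarding countably many points we may also assume that the chain $p_1,\dots,p_m$ is a limit of different chains $q_1,\dots,q_m$.

Orient the chain, and count a curvature as positive if the convex side faces forward. Let $\kappa_j$ be the curvature at $p_j$, let $x$ be arclength along the chain starting at $p_1$, and put $J(x)=\cos x+\kappa_1\sin x$. If $q_1$ is at arclength $s$ from $p_1$, then to first order the normal through $q_1$ is displaced by $sJ(x)$ and turned by $sJ'(x)$. It is also the normal at $q_j$, so $J'=\kappa_jJ$ at $p_j$. The osculating circles are therefore concentric, with centres at the zeros of $J$, and these zeros are at least $\vt$ away from each $p_j$.

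The function $J$ cannot change sign between $p_j$ and $p_{j+1}$. Otherwise the contacts $p_jp_{j+1}$ and $q_jq_{j+1}$ would cross, and the triangle inequality would contradict \eqref{regular}. Thus
\begin{equation}\label{J}
J>0\quad\text{on }\big(-\vt,(2m-1)\vt\big).
\end{equation}
In particular $mr\le\pi$, so $m\le n$ and $mr<\pi$.

\smallskip
\emph{One ripple.} Fix $i\le m$ and put $b=\cot i\vt$. Let $k$ be the curvature of the concentric circle through the midpoint of the last $i$ points, and assume $|k|<b$. Let $d\to0$ be the distance between the two midpoints in (RP). Use Fermi coordinates $(\xi,y)$ along the segment between them, with $y$ increasing forward. By Taylor's formula, $\sigma$ must be a graph over $[0,d]$ with end slopes $\pm kd/2+o(d)$.

The cubic graph $\sigma_0$ with these end data has curvature $k+o(1)$. Its parallel curves have the same endpoints as the old subarcs $p_jq_j$. Both have length $d_j+\kappa_j^2d_j^3/24+o(d^3)$, where $d_j=\dist(p_j,q_j)$. So in comparing lengths we may replace the old subarcs by the parallels of $\sigma_0$.

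For $\sigma$ we take three circular arcs of curvatures $-b,b,-b$. (Such curves bound the region swept by short paths of bounded curvature; compare \cite{AR}.) To leading order $y''=b,-b,b$ on intervals of lengths $a,d-2a,a$, where
\[
a=\frac{b-k}{4b}\,d\in(0,d/2).
\]
After the rescaling $(\xi,y)\mapsto(\xi/d,y/d^2)$, the end conditions have nonzero Jacobian with respect to the two switching points. So they can be met exactly. The largest slope is $(b+k)d/4$ to leading order. Since $L=d+\frac12\int y'^2+O(d^5)$, we obtain
\begin{align}
L(\sigma)-L(\sigma_0)
&=\Big(\frac{(b+k)^3-4k^3}{96b}-\frac{k^2}{24}\Big)d^3+o(d^3)\notag\\
&=\frac{(b^2-k^2)(b+3k)}{96b}\,d^3+o(d^3).\label{gain}
\end{align}
Whenever this replacement gives a rope, maximality forces $b+3k\le0$. Note also that the middle arc of $\sigma$ lies above $\sigma_0$ by at least $c_1d^2$, for some $c_1>0$.

\smallskip
\emph{Proof of} (i). First take $i=m$. If $J$ vanishes at neither end of the interval in \eqref{J}, then $|k|<b$. Reversing the chain if necessary, we have $k\ge0$, which contradicts $b+3k\le0$. So we may assume $J(-\vt)=0$. The osculating circles then have radii $\vt,3\vt,\dots,(2m-1)\vt$ about the point $P$ at distance $\vt$ behind $p_1$.

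If $m\ge2$, take $i=m-1$. Now $b=\cot(m-1)\vt$ and $k=\cot(m+1)\vt$, and $|k|<b$ because $mr<\pi$. We check the proviso in (RP) for each of the three arcs.

The first arc of $\sigma$ is centred at the point $X$ at distance $\vt$ beyond $p_m$, which is the centre of a forbidden ball. Its normals pass through $X$ and cross the old strands through $p_m,\dots,p_1$ in turn. By (F3) and \eqref{regular} they reach the strand through $p_1$ at distance at least $(2m-1)\vt$ from $X$. They meet the first new layer at distance $(2m-3)\vt$, as required. The third arc is treated in the same way, using $q_m$.

Along the middle arc, the first new layer is at distance at least $3\vt+c_1d^2/2$ from $P$. Its normals meet the strand through $p_1$ within $O(d)$ of $p_1$, where that strand is at distance $\vt+o(d^2)$ from $P$. So the proviso holds here as well.

It follows that
\[
0\ \ge\ (b+3k)\,\sin\big((m-1)\vt\big)\sin\big((m+1)\vt\big)=2\sin mr-\sin r .
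\]
This is impossible for $2\le m\le n-1$, where $\sin mr\ge\sin r$. Hence $m=n$ and
\begin{equation}\label{threshold}
2\sin\delta\le\sin r .
\end{equation}

\smallskip
\emph{Proof of} (ii) \emph{and} (iii). By upper semicontinuity, $m$ is locally constant on a dense open set which contains all points without contacts. Take a point of this set whose chain has only regular contacts. Near the chain, the $m$ strands are parallel curves of one curve $\sigma$. By (i), $m\le n$ and $\sigma$ has $|\kappa|=b:=\cot m\vt>0$ almost everywhere. By (RP), a short piece of $\sigma$ starting at the chain is longest among short curves with $|\kappa|\le b$ and the same end data.

We apply Pontryagin's maximum principle \cite{AS}, as in the spherical Dubins problem \cite{MP}. The frame $(\sigma,\sigma',\nu)$, $\nu=\sigma\times\sigma'$, rotates with angular velocity $\nu+\kappa\sigma$. So there is a constant vector $\psi\ne0$ such that, with $\varphi=\langle\psi,\sigma\rangle$,
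\[
\kappa\varphi=b|\varphi|\quad\text{a.e.},\qquad
\langle\psi,\nu\rangle+b|\varphi|=\text{const}.
\]
Thus $\sigma$ is circular where $\varphi\ne0$, and $\varphi'^2=|\psi|^2-\langle\psi,\nu\rangle^2$ has the same value at all zeros of $\varphi$. If this value is positive, the zeros are isolated. If it is zero, an arc between consecutive zeros would be tangent to the great circle $\psi^\perp$ at both ends. It would be a full circle, which is too long. So in this case the zero set is connected, and it has at most one point because $\kappa\ne0$. In either case the short piece consists of finitely many circular arcs. This proves (ii).

Finally, (iii) follows from (i), (ii) and \eqref{threshold}. For $n\ge2$ and $\delta\ge\vt$ we have $2\sin\delta\ge2\sin\vt>\sin r$, and for $n=1$ we have $\sin\delta=\sin r$.\qed

\section{Infinitely many arcs}

Theorem \ref{thm:shape} suggests looking for solutions among the curves made of finitely many circular arcs. For thin ropes this search is bound to fail.

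\begin{theorem}[No piecewise smooth solutions]\label{thm:infinite}
There is $\vt_*>0$ with the following property. If $\vt<\vt_*$ and $\delta>0$, then no solution of {\rm (P)} is piecewise $C^2$, and no solution has curvature of bounded variation.
\end{theorem}

So for $\vt<\vt_*$ a longest rope is piecewise smooth \emph{if and only if} it fills the sphere. If in addition $\delta\ge\vt$, it consists of infinitely many arcs of the smallest admissible radius, together with a set of length zero.

Here is the plan. A circular arc can rarely be touched on its concave side (Part A). A solution wastes very little area, so under magnification it looks almost everywhere like a family of parallel lines (Part B). These facts lead to two obstructions (Part C). Throughout, $\vt$ is small, $C$ denotes absolute constants, and $o(1)$ refers to $\vt\to0$.

\medskip
{\bf A. Contacts on the concave side.}

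\begin{concave*}
Let $pq$ be a contact. Suppose a circular subarc of $\gamma$ starts at $p$ and has its centre on the ray from $p$ through $q$, at distance $\varrho<3\vt$ from $p$. Then $\varrho=\vt$, and $\gamma$ follows this circle along a semicircle from $p$ to $q$.
\end{concave*}

To see this, let $Y$ be the point of the ray at distance $3\vt$ from $p$. It is the centre of a forbidden ball at $q$. Points $p'\ne p$ of the subarc near $p$ satisfy $\dist(p',Y)<3\vt$. The segment $p'Y$ crosses the strand through $q$ at a point $q'$ with $\dist(q',Y)\ge\vt$. So $\dist(p',q')<r$, and by (F2) a subarc shorter than $\pi\Theta$ joins $p'$ to $q'$. As $p'\to p$, these subarcs accumulate at a semicircle from $p$ to $q$. It lies on the same side of the ray as $p'$ and $q'$, since otherwise the shorter subarcs would contain it.

\medskip
{\bf B. Local patterns.}
We first show that
\begin{equation}\label{waste}
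\text{the tube of a solution misses an area of at most }8r^2 .
\end{equation}
As a competitor we use a truncated version of the double spiral in \cite{GvdM1}. Measure position on a great circle in units of $\vt$. In one hemisphere draw the semicircles with centre $0$ and ends $\pm(2j-1)$, for $1\le j\le n$. In the other draw those with centre $2$ and ends $2\pm(2j-1)$, for $1\le j\le n-1$, and the one with centre $2-2n$ and ends $1-2n$, $3-2n$.

The second family links the $j$-th arc of the first family to the $(j-2)$-th for $j\ge3$, the second to the first, and the $n$-th to the $(n-1)$-th. So we obtain a single closed curve. The tubes of its arcs are disjoint half-annuli, so by (F1) it is a rope. The uncovered set lies in two half-balls of radii $\delta$ and $\delta+r$. Its area is therefore at most $\frac\pi2(r^2+4r^2)<8r^2$.

Next we describe the limits under magnification by $1/\vt$. Call a closed one-dimensional $C^{1,1}$ submanifold $\Gamma\subset\mathbb R^2$ \emph{plane-filling} if it has thickness at least $1$ and every point of the plane is within distance $1$ of it. These patterns are essentially classified in \cite{Su}. The little we need follows from the arguments of \cite[Section 3]{GvdM1}, which we recall.

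If $\dist(z,\Gamma)=1$, the nearest points to $z$ cannot lie in an open semicircle, or else we could move $z$ farther away from $\Gamma$. By the planar form of (F4) they form a diametrical pair, a semicircle or a circle. In the last two cases we call $z$ a \emph{pole}. A normal line of $\Gamma$ thus keeps crossing $\Gamma$ orthogonally, at intervals of $2$, until it meets a pole. Up to that moment it crosses no other such line.

The outward normals at interior points of a pole's semicircle never meet another pole, because $\Gamma$ curves away from the unit disks ahead of them. So each pole has an open half-plane in which the normal lines are radial. These half-planes are disjoint, hence there are \emph{at most two poles}. Every unit arc in $\Gamma$ is centred at a pole. If the poles are at distance at least $D\gg M$ from a point, then the normals meeting the ball of radius $M$ about it differ in direction by $O(M/D)$. In that ball $\Gamma$ is $O(M^2/D)$-close in $C^1$ to parallel lines with spacing $2$.

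Call a maximal circular subarc of $\gamma$ of radius $\vt$ \emph{wide} if its angle is at least $1$.

\begin{bone*}
The components of the $30\vt$-neighbourhood of the union of all wide arcs have diameter at most $C\vt$.
\end{bone*}

\begin{btwo*}
There are $M=M(\vt)\to\infty$, with $M\vt\to0$, and $\epsilon=\epsilon(\vt)\to0$ such that all $x\in\Sp$ outside a set of area $o(1)$ are \emph{laminar}. This means that $\gamma\cap B(x,M\vt)$, magnified by $1/\vt$ in normal coordinates, is $\epsilon$-close in $C^1$ to a family of parallel lines with spacing $2$.
\end{btwo*}

To prove both, fix $R$ and $\epsilon$. Suppose the uncovered area in $B(x,\vt/\eta)$ is at most $\eta\vt^2$, where $\eta$ and $\vt$ are sufficiently small. We claim that in $B(x,R\vt)$ the magnified rope is $\epsilon$-close to a plane-filling pattern, and that its wide arcs there lie within $2\vt$ of two points. Indeed, by the curvature bound and (F2), any sequence of such magnifications with $\eta,\vt\to0$ has a subsequence converging in $C^1_{\rm loc}$ with multiplicity one. The limit is plane-filling, and wide arcs converge to unit arcs.

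By \eqref{waste}, the points $x$ violating the hypothesis lie in a bounded number of balls of radius $2\vt/\eta$. Take $R=300$. A component in (B1) is either covered by these balls or has diameter at most $128\vt$, which proves (B1).

For fixed $M$ and $\epsilon$, the non-laminar points well inside a good ball $B(x,R\vt)$ lie within $D\vt$ of two points, where $D=D(M,\epsilon)$. Averaging over $x$ shows that the non-laminar set has area at most $C(D/R)^2+o(1)$. Since $R$ is arbitrary, a diagonal argument gives (B2).

\medskip
{\bf C. Two obstructions.}
For sufficiently small $\vt$ and $\delta>0$ the following hold.

\begin{oone*}
If a solution consists of finitely many circular arcs, then all of them have radius $\vt$.
\end{oone*}

\begin{otwo*}
No solution consists of finitely many circular arcs of radius $\vt$.
\end{otwo*}

\noindent{\bf Proof of Theorem \ref{thm:infinite}.}
By Theorem \ref{thm:shape}, $\kappa$ takes only finitely many values outside a null set. If it is piecewise continuous or of bounded variation, it is therefore piecewise constant. Then $\gamma$ consists of finitely many circular arcs, and (O1) and (O2) contradict each other.\qed

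\medskip
The {\bf proof of (O1)} is combinatorial. A \emph{fan} with centre $P$ consists of $n$ subarcs of $\gamma$ on the circles of radii $\vt,3\vt,\dots,(2n-1)\vt$ about $P$. All of them run between the same two meridians from $P$, and the angle between these meridians is positive and maximal. The last arc of a fan has radius $\vt+\delta\in(\vt,3\vt)$ about $-P$. There are finitely many fans, and by Theorem \ref{thm:shape}(i) they cover every arc of radius other than $\vt$. We must show that there is no fan.

Let $\Phi$ be one, and let $p_1,\dots,p_n$ be its points on one of its two boundary meridians. They are consecutive points of a chain, and we extend their numbering to the whole chain. By (CC), the last arc of a fan has no contact on its concave side. So the chain ends at $p_n$.

For $2\le j\le n-1$ consider the arc $\beta_j$ along which $\gamma$ leaves $\Phi$ at $p_j$. There are contacts on both sides of $p_j$, so if $\beta_j$ has radius $\vt$, then (CC) makes it a semicircle. By (B1) this cannot happen for all these $j$. So some $\beta_j$ begins in another fan $\Phi'$. This fan contains $n$ consecutive points $p_{a+1},\dots,p_{a+n}$ of the chain, where
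\[
a\le0,\qquad a+n\ge j\ge2 .
\]
The last arc of $\Phi'$ passes through an end of the chain. If it passed through $p_{a+n}$, then $a=0$ and $\Phi'$ would extend $\Phi$, contrary to maximality. So the chain begins at $p_{a+1}$, and the centre of $\Phi'$ is at distance $(a+n)r\in(0,\pi)$ from $P$. In particular \emph{$\gamma$ changes circles at $p_1$}. This conclusion holds on every boundary meridian of every fan.

Suppose $a<0$. Then $p_0$ exists, and by (CC) the first arc of $\Phi$ is part of a semicircle from $p_1$ to $p_0$. Since $\gamma$ changes circles on the other boundary meridian too, $\Phi$ contains this whole semicircle. But then the chain contains $p_0,p_{-1},\dots,p_{1-n}$, whereas it begins at the index $a+1\ge3-n$.

Hence $a=0$ on every boundary meridian. The first arc of a fan always continues as the last arc of another fan, and the last arc as a first arc. Following $\gamma$ from the first arc of $\Phi$, we meet only the radii $\vt$ and $\vt+\delta$. We never reach the second arc of $\Phi$, whose radius is $3\vt$. This contradicts the connectedness of $\gamma$.\qed

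\medskip
The idea in the {\bf proof of (O2)} is to stretch the sphere along the rope and compress it across the rope. The compression is absorbed by flattening the ripples. We shall see that flattening costs at most three quarters of the length gained by stretching, and that this margin pays for the curvature of the sphere.

Suppose that $\gamma$ consists of finitely many maximal arcs $I$ of radius $\vt$, with angles $\alpha_I$ and lengths $|I|$. They turn left and right alternately. By (CC), a regular contact joins interior points of two arcs, on their convex sides. The centres of these arcs are then $2r$ apart, so two arcs have at most one regular contact with each other. Let $\hat I\subset I$ be the subarc between the first and last regular contact of $I$, with $|\hat I|=0$ if there are fewer than two.

\smallskip
\emph{The cost of flattening.} Let $V$ be a smooth vector field on $\Sp$, and let $S$ be its \emph{strain}, the symmetric part of $\nabla V$. Assume that $S=0$ within $10\vt$ of all wide arcs. Let $H_I$ be the supremum of $|S|+\vt|\nabla S|$ within distance $3\vt$ of $I$. Let $e_I\le H_I$ be the maximum of $(-S(u,u))_+$ over the unit tangents $u$ of the contacts ending on $I$, or zero if there are none. We claim that, with $t$ the unit tangent of $\gamma$,
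\begin{equation}\label{squeeze}
\int_\gamma S(t,t)\,ds\ \le\ \sum_I\Big(e_I\,\frac{|I|+|\hat I|}{2}+C H_I\,\alpha_I^2\,|I|\Big).
\end{equation}

Call $I$ \emph{active} if $H_I>0$. An active arc is neither wide nor adjacent to a wide arc, so all its contacts are regular. Parametrize it by the angle $\phi\in[0,\alpha_I]$, and move it towards its centre with speed
\[
w(\phi)=\vt\,e_I\,T(\phi)+C_1\vt H_I\,\phi(\alpha_I-\phi).
\]
Here $T\le2$ is smooth and concave, vanishes at both ends, and is at least $1$ on $\hat I$. We choose it close to the trapezoidal function that equals $1$ on $\hat I$. At the same time we move the whole curve by the flow of $V$.

The displacement $w$ changes $|\kappa|$ at the rate $(w''+w)/\Theta^2$, and
\[
w''+w\le\big(2-\tfrac74C_1\big)\vt H_I .
\]
The flow amounts to varying the metric at the rate $2S$. It therefore changes $|\kappa|$ at a rate of at most $C(|\kappa||S|+|\nabla S|)\le CH_I/\vt$. For a large absolute constant $C_1$, the total rate is strictly negative on every active arc. Near the inactive arcs the flow is an isometry.

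The normal speed has corners at the ends of active arcs, which we remove as follows. At such a point $\kappa$ changes sign. So the jump in the derivative has the sign that lowers $|\kappa|$ on one of the two adjacent arcs. Spread the jump evenly over a piece of length $\eta$ of that arc. This shifts the speed on one side by a constant $O(\eta)$, which we cut off smoothly on an adjacent active arc. For small $\eta$ the strict inequalities persist, and no contact lies on the short pieces.

Now realize this normal speed by a $C^{1,1}$ vector field along $\gamma$. Near a junction one may use a multiple of a fixed smooth field normal to $\gamma$ at the junction. The tangential component does not affect the first variation of $\kappa$, since $\kappa$ is constant on each arc. The deformed curves thus satisfy $|\kappa|\le\cot\vt$ for small positive times.

Consider the contacts. If a contact joins two active arcs $I$ and $I'$, the flow shortens it at a rate of at most $r\min(e_I,e_{I'})$. The displacements lengthen it at a rate greater than $\vt e_I+\vt e_{I'}$. If only one of the arcs is active, the flow preserves the length of the contact and the displacement increases it. In both cases \eqref{regular} shows that the two strands separate to distance greater than $r$. All other contacts are moved isometrically, together with their neighbourhoods.

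By (F1) the deformed curves are ropes for small positive times, so the first variation of length is not positive. Up to an error $O(\eta)$ this variation is
\[
\int_\gamma S(t,t)\,ds-\cot\vt\sum_I\int_Iw\,ds .
\]
Use $\vt\cot\vt\le1$, let $\eta\to0$, and let $T$ tend to the trapezoid. This gives \eqref{squeeze}.

\smallskip
\emph{The factor three quarters.} Let $x$ be laminar, and put $B=B(x,M^{1/4}\vt)$. The length of $\gamma$ in $B$ is $(1+o(1))|B|/r$, and all arcs near $B$ have $\alpha_I=o(1)$. We claim that
\begin{equation}\label{span}
\sum_{I\cap B\ne\emptyset}|\hat I|\le\Big(\frac12+o(1)\Big)\frac{|B|}{r}.
\end{equation}

Consider the gap between two consecutive strands. The contacts across it do not cross, so they occur in the same order on both strands. Let $I$ be an arc whose convex side faces this gap. Its first and last contacts cut $\hat I$ out of one strand. From the other strand they cut a piece whose ends lie on the concentric circle of radius $3\vt$. This piece has length at least $(3-o(1))|\hat I|$.

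The stretches of the gap belonging to different arcs do not overlap. For arcs on the same strand this is clear. For arcs on opposite strands, an overlap would be bounded by two different contacts between the same two arcs. So $(4-o(1))\sum|\hat I|$, summed over the arcs facing the gap, is at most the combined length of its two sides. Every strand borders two gaps, and \eqref{span} follows.

\smallskip
\emph{The deformation.} Let $\nu$ be the unit normal of $\gamma$. Extend $Q=t\otimes t-\nu\otimes\nu$ to the tube by parallel transport along the normals, and set $Q=0$ elsewhere. We solve the linearized Beltrami equation for $Q$. Write $g$ for the metric and $\langle\cdot\rangle$ for the mean over $\Sp$. We claim that there is an $H^1$ vector field $V_0$ with strain
\begin{equation}\label{beltrami}
S_0=Q+f_0\,g,\qquad \langle f_0\rangle=0,\qquad \langle f_0^2\rangle\le\tfrac34\langle|Q|^2\rangle\le\tfrac32 .
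\end{equation}

Let $Y$ run through an orthonormal basis of the spherical harmonics of degree at least $2$, with eigenvalues $\mu\ge6$. The trace-free strains of the fields $\nabla Y$, and of their rotations by a right angle, form an orthogonal basis of the trace-free symmetric tensor fields. (Completeness is the classical fact that the sphere carries no holomorphic quadratic differentials.) The rotated fields are divergence-free and contribute nothing to $f_0$. For $\nabla Y$ the trace part is $-\frac12\mu Yg$, and by Bochner's formula the trace-free part has squared norm $\frac12\mu(\mu-2)$. The relevant ratio is $\mu/(2(\mu-2))\le\frac34$, which proves \eqref{beltrami}.

Put $\ell=M^{1/2}\vt$. Average $V_0$ over the rotations within $\ell$ of the identity, using a standard mollifier. The resulting smooth field $V_1$ has strain $S_1=Q_1+fg$, where $Q_1$ and $f$ are the corresponding averages. So $\langle f\rangle=0$ and $\langle f^2\rangle\le\frac32$. Let $H(x)$ be the mean of $|S_0|$ over $B(x,4\ell)$. Then $\langle H^2\rangle\le C$, and
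\[
|S_1|+\ell\,|\nabla S_1|\le CH(x)\quad\text{on }B(x,2\ell).
\]

It remains to make the field rigid near the wide arcs. On each component $U$ in (B1), choose the Killing field $K$ that has the same value and the same skew derivative as $V_1$ at one point of $U$. The second derivatives of a vector field are linear combinations of the first derivatives of its strain and of curvature terms in the field itself. Integrating over distances at most $C\vt$ therefore gives
\[
|\nabla^j(V_1-K)|\le C\vt^{1-j}H(x)\quad\text{on }U,\qquad j=0,1,2,
\]
whenever $U$ meets $B(x,\ell)$. Take a cutoff $\chi$ with $|\nabla^j\chi|\le C\vt^{-j}$ that equals $1$ within $10\vt$ of the wide arcs and vanishes beyond $20\vt$. Set $V=V_1-\chi(V_1-K)$ on each $U$, and $V=V_1$ elsewhere. This field is admissible in \eqref{squeeze}, and its strain satisfies $|S|+\vt|\nabla S|\le CH(x)$ on $B(x,\ell)$.

\smallskip
\emph{The balance.} Let $\lambda$ be the signed measure on $\gamma$ obtained from $S(t,t)\,ds$ by subtracting each summand on the right of \eqref{squeeze}, spread evenly over its arc. Then $\lambda(\Sp)\le0$. With $B=B(x,M^{1/4}\vt)$ as before, put $\Lambda(x)=r\lambda(B)/|B|$. By Fubini's theorem $\langle\Lambda\rangle\le0$. For every $x$ we have $\Lambda(x)\ge-CH(x)$.

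If $x$ is laminar, then near $B$ we have $V=V_1$. There $Q_1$ is within $o(1)$ of the tensor with eigenvalue $1$ along the strands and $-1$ across them, and $f=f(x)+o(1)H(x)$. Up to errors $o(1)(1+H(x))$ we therefore have $S(t,t)=1+f(x)$ and $e_I\le(1-f(x))_+$. By \eqref{span},
\[
\Lambda(x)\ge1+f(x)-\tfrac34\big(1-f(x)\big)_+-o(1)\big(1+H(x)\big).
\]
The non-laminar set has area $o(1)$, and $f$ and $H$ are bounded in $L^2$. So this set contributes $o(1)$ to all the means. Finally,
\[
\big\langle(1-f)_+\big\rangle=\tfrac12\big(1+\langle|1-f|\rangle\big)\le\tfrac12\Big(1+\sqrt{5/2}\Big).
\]
Altogether
\[
0\ \ge\ \langle\Lambda\rangle\ \ge\ 1-\tfrac38\Big(1+\sqrt{5/2}\Big)-o(1)\ >\ 0.03-o(1),
\]
which is impossible for small $\vt$.\qed

\section{Final Remark}

The description obtained here is qualitative. We have not determined the maximal lengths, and the constant $\vt_*$ comes from a compactness argument and is not explicit. When $2\sin\delta\le\sin r$ we have not decided whether points of the second kind in Theorem \ref{thm:shape} actually occupy positive length, nor whether the circular arcs always have full measure. It would also be interesting to know whether the arcs accumulate in a self-similar way, as the switches do in Fuller's problem \cite{ZB}. The proof of (O2) uses the geometry of the sphere through \eqref{beltrami}, so the corresponding question on the torus, another surface proposed in \cite{GvdM1}, remains open.

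\end{document}
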